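\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}^1}
\newcommand{\hV}{\mathfrak{h}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Weakly bounded height on curves with a common pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\mathbb{A}^2$ be a non-special curve over a number field whose two coordinate functions have a common pole. We prove that every point of $V$ on the modular curve of level $N$ has height $O(N^{1/3}\log 2N)$, with a constant linear in the height of $V$. The point may have any degree and need not be a CM point, and the two coordinate functions may have the same degree. The proof is a sieve argument at the archimedean places, whose remainder terms are bounded by the arithmetic Hodge index theorem.
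\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi_N\in\Z[X,Y]$ be the modular polynomial of level $N$. Thus $\Phi_N(x,y)=0$ if and only if the elliptic curves with $j$-invariants $x$ and $y$ are linked by a cyclic isogeny of degree $N$. An irreducible curve $V\subset\mathbb{A}^2$ is \emph{special} if it is the zero set of some $\Phi_N$, or if one coordinate is constant on $V$ and equal to a singular modulus. We write $X,Y$ for the coordinate functions on the smooth projective model of $V$.

Habegger \cite{Hab10} conjectured that if $V$ is non-special and defined over $\alg$, then
\begin{equation}\label{eq:conj}
\max\{h(x),h(y)\}\ll_V \log 2N\qquad\text{for } (x,y)\in V \text{ with } \Phi_N(x,y)=0 .
\end{equation}
He proved this when $\deg X\neq\deg Y$. His proof compares $h(x)$ with $h(y)$, and gives nothing when the degrees are equal, for instance on the line $Y=X+1$. For such a curve the arithmetic B\'ezout theorem gives only $N^{1+\epsilon}$.

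The critical exponent is $1/2$: a height bound with any smaller exponent, combined with isogeny estimates, forces the point to have a large Galois orbit. Fowler \cite[Definition~1.2]{Fow26} accordingly introduced a hypothesis $\mathrm{WBH}(\eta,\kappa)$. It asks for the bound $\max\{1,h(V)\}^{\kappa}N^{1/2-\eta}$ at CM points, up to a factor depending only on the degrees of $V$ and of its field of definition.

We prove a bound of this shape at all points, CM or not, when $X$ and $Y$ have a common pole. This condition says that the closure of $V$ in $\pr\times\pr$ contains $(\infty,\infty)$. It holds for every line that is not parallel to an axis.

\begin{thm}\label{thm:main}
Let $V\subset\mathbb{A}^2$ be a geometrically irreducible, non-special curve over a number field $L$, and suppose that $X$ and $Y$ have a common pole. Put $\delta=\max\{\deg X,\deg Y\}$. There are constants $c_1=c_1(\delta,[L:\Q])$ and $c_2=c_2(\delta)$ such that, for every $N\geq1$ and every $(x,y)\in V(\alg)$ with $\Phi_N(x,y)=0$,
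\begin{equation}\label{eq:main}
\max\{h(x),h(y)\}\leq c_1\max\{1,h(V)\}\,N^{1/3}\log 2N
\end{equation}
and
\begin{equation}\label{eq:nofield}
\max\{h(x),h(y)\}\leq c_2\max\{1,h(V)\}\,N^{3/8}\log 2N .
\end{equation}
\end{thm}

So the inequality in $\mathrm{WBH}(\eta,1)$ holds on these curves, without the restriction to CM points, for every $\eta<1/6$. For $\eta<1/8$ its constant does not depend on the field of definition.

Theorem~\ref{thm:main} falls short of Habegger's conjecture in two ways. The bound is a power of $N$ rather than a logarithm, and curves without a common pole are not covered; see Remark~\ref{rmk:limit}. In particular, we do not prove the Zilber--Pink conjecture for all curves in $Y(1)^n$, which would follow from \eqref{eq:conj} by the method of Habegger and Pila \cite{HP12}.

\subsection{Bounds in terms of the degree}

The same argument gives explicit exponents in terms of the degree of the point.

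\begin{thm}\label{thm:degree}
Let $V$ be as in Theorem~\ref{thm:main}. There is a constant $c_3=c_3(\delta,[L:\Q])$ with the following property. Let $(x,y)\in V(\alg)$ lie on a modular curve, let $N$ be least such that $\Phi_N(x,y)=0$, and put $k=[\Q(x,y):\Q]$. Then
\begin{align*}
\max\{h(x),h(y)\}&\leq c_3\max\{1,h(V)\}\,k^2(\log 2N)^3,\\
N^{1/6}&\leq c_3\max\{1,h(V)\}^{1/3}\,k\log 2N .
\end{align*}
\end{thm}

\subsection{Earlier work}

The closest published result is due to Daw and Orr \cite{DO}. Using the $G$-functions method of Bombieri and Andr\'e \cite{And89}, they bound the height polynomially in the degree on curves in $Y(1)^n$ through $(\infty,\ldots,\infty)$. Their argument needs the point to satisfy two modular relations. Papas \cite{Pap26}, building on the interpolation theorem in \cite{OAI1}, has recently removed the boundary condition for points at which three coordinates are isogenous. This proves the Zilber--Pink conjecture for curves in $Y(1)^3$. In both results the points concerned are unlikely intersections, and are finite in number. Theorem~\ref{thm:main} concerns a single modular relation, which holds at infinitely many points of $V$.

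Fowler's purpose in \cite{Fow26} was to control the CM points belonging to the exceptional field in Tatuzawa's theorem. The exclusion of Landau--Siegel zeros in \cite{OAI2} removes that field, but gives no information on points without complex multiplication. We use none of these results.

\subsection{Strategy of proof}

A positive proportion $\mu$ of the height of $(x,y)$ comes from the places $v$ at which $x$ and $y$ are both large. At such a place, each of the two elliptic curves has a canonical subgroup of any prime order $\ell$. There is an integer $c_v$ such that, for $\ell\nmid N$, the isogeny matches these two subgroups exactly when $\ell\mid c_v$. At finite places $c_v=0$. At an archimedean place with $c_v\neq0$, the local height is at most $2\pi\sqrt N/c_v$.

Let $\mu_\ell$ be the part of $\mu$ that comes from places with $\ell\mid c_v$. Since $V$ is not special, the two level structures are independent over $V$, and this forces $\mu_\ell$ to be close to $\mu/(\ell+1)$. Proposition~\ref{prop:sieve} makes this precise, with a remainder term that allows $\ell$ to be as large as a power of the height. Summing over $\ell$, we find that much of the height lies at places where $c_v$ is non-zero and has a large prime factor. The local height is small at those places, and the theorem follows.

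Several ingredients have a history. For fixed $\ell$, the approximation is an instance of Weil's decomposition theorem, whose link with Runge's method is explained by Bombieri \cite{Bom83}. Bilu and Parent \cite{BP11} applied Runge's method to modular curves. The use of the Tate uniformisation at all finite places at once comes from \cite{DO}, and auxiliary level structures also appear in \cite{OAI1}. Lifting an arithmetic divisor to a cover and then applying the Hodge index theorem is the method of Bost \cite{Bos99}. Our treatment of the Galois conjugates is in the spirit of Mumford \cite{Mum65}.

\section{Preliminaries}

\subsection{Heights}

Let $K$ be a number field and $v$ a place of $K$. The absolute value $|\cdot|_v$ on $\C_v$ extends the standard one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. The height of $x\in K$ is $h(x)=\sum_v n_v\log^+|x|_v$. The height $h(V)$ is the projective height of the coefficient vector of an irreducible polynomial defining $V$. All sums $\sum_v n_v(\cdots)$ below are unchanged when $K$ is enlarged, and we enlarge $K$ freely.

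\subsection{Adelic divisors}

Let $C/K$ be a smooth, projective, geometrically irreducible curve. Write $C_v$ for its analytification over $\C_v$, in the sense of Berkovich if $v$ is finite. An \emph{adelic divisor} $\ov D=(D,(g_v)_v)$ will mean a $\Q$-divisor $D$ with the Green functions $g_v=-\log\|1_D\|_v$ of an integrable adelic metric on $\mathcal O(D)$, in the sense of Zhang \cite{Zha95}. Its curvature $\omega_v(\ov D)$ is a signed measure on $C_v$ of total mass $\deg D$. It is determined locally by $g_v$ and is compatible with pullback.

We normalise the intersection pairing to be invariant under extension of $K$. It has the following properties; see \cite{Zha95,CLT09} for the first two.

\begin{itemize}
\item[(A1)] The pairing is symmetric and bilinear, and it vanishes on the principal divisors $(\operatorname{div}f,-\log|f|_v)$. Pullback by a finite morphism multiplies it by the degree.
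\item[(A2)] If $D$ and $D'$ have disjoint supports, then
\[
\ov D\cdot\ov D{}'=\sum_v n_v\Big(g'_v(D)+\int_{C_v}g_v\,\omega_v(\ov D{}')\Big).
\]
\item[(A3)] If $\deg D=0$, then $\ov D{}^2\leq0$. Hence $(\ov D\cdot\ov D{}')^2\leq\ov D{}^2\,(\ov D{}')^2$ whenever $\deg D=\deg D'=0$.
\end{itemize}

Property (A3) is the Hodge index theorem of Faltings and Hriljac; see \cite{YZ17} for the adelic version. It requires $C$ to be connected. On $\pr$, with coordinate $T$, we put $\ov O=([\infty],\log^+|T|_v)$. Then $\ov O{}^2=0$.

\begin{definition}
Let $\pi\colon C'\to C$ be a finite morphism. An adelic divisor $\ov D{}'$ on $C'$ is a \emph{lift} of $\ov D$ if, for every $v$, there is an open set $W_v\subset C'_v$ such that:
\begin{enumerate}
\item $\pi$ maps $W_v$ isomorphically onto an open set outside which $D$ and $g_v$ vanish;
\item $(D',g'_v)$ equals $(\pi^*D,g_v\circ\pi)$ on $W_v$ and vanishes outside $W_v$.
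\end{enumerate}
\end{definition}

\begin{lem}\label{lem:lift}
If $\ov D{}'$ is a lift of $\ov D$, then $\ov D{}'\cdot\pi^*\ov E=\ov D\cdot\ov E$ for every adelic divisor $\ov E$ on $C$, and $(\ov D{}')^2=\ov D{}^2$.
\end{lem}

\begin{proof}
By (A1) we may suppose that $E$ is disjoint from $D$. Then (A2) gives the same expression for $\ov D{}'\cdot\pi^*\ov E$ as for $\ov D\cdot\ov E$. The divisor and the Green function of $\pi^*\ov D-\ov D{}'$ vanish on $W_v$, and hence so does its curvature. Therefore $\ov D{}'\cdot(\pi^*\ov D-\ov D{}')=0$ by (A2), and the second assertion follows from the first.
\end{proof}

\subsection{Discs}\label{sec:discs}

Let $f\colon C\to\pr$ be unramified at $z\in C(K)$, with $x=f(z)\neq\infty$. Consider radii $0<r_v\leq1$, almost all equal to $1$, with $r_v\in|K^\times|_v$ for finite $v$. Call them \emph{admissible at $z$} if, for every $v$, the local inverse of $f$ at $z$ extends analytically to the disc $|T-x|_v<r_v$. For archimedean $v$ we ask that it extend to a neighbourhood of the closed disc.

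Let $U_v(z)\subset C_v$ be the image of the open disc. Let $\ov z$ be the divisor $[z]$ with the Green function that equals $\log(r_v/|f-x|_v)$ on $U_v(z)$ and $0$ elsewhere. At finite places this is a model Green function, and for almost all $v$ the set $U_v(z)$ is the residue disc of $z$ in a fixed smooth model. The curvature $\omega_v(\ov z)$ is the uniform probability measure on the boundary circle if $v$ is archimedean. If $v$ is finite, it is the Dirac mass at the unique boundary point of $U_v(z)$. So $\ov z$ is a semipositive adelic divisor.

\begin{lem}\label{lem:disc}
With this notation:
\begin{enumerate}
\item if the support of $D$ meets no $U_v(z)$, then $\ov D\cdot\ov z=\sum_v n_v\int g_v\,\omega_v(\ov z)$;
\item $|\ov z\cdot f^*\ov O-h(x)|\leq\log2$;
\item $\ov z{}^2=\sum_v n_v\log r_v$;
\item $\ov z\cdot\ov z{}'\geq0$ if $z'\neq z$, for any admissible radii at $z'$.
\end{enumerate}
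\end{lem}

\begin{proof}
Parts (1) and (4) are immediate from (A2). Part (2) follows from (1), since $r_v\leq1$. For (3), note that $\ov z$ is a lift of $\ov x=([x],\log^+(r_v/|T-x|_v))$. This differs by a principal divisor from $([\infty],\log\max\{r_v,|T-x|_v\})$. Hence $\ov x{}^2=\sum_v n_v\log r_v$ by (1), and Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection{Modular curves and isogenies}

Let $\ell$ be an odd prime. The map $j\colon X_0(\ell)\to\pr$ has degree $\ell+1$ and is \'etale over $\pr\setminus\{0,1728,\infty\}$. Its fibre over a point $t$ of this set consists of the subgroups of order $\ell$ of the elliptic curve
\[
E_t\colon\quad w_2^2=w_1^3+3t(1728-t)w_1+2t(1728-t)^2,
\]
which has $j$-invariant $t$.

\begin{lem}\label{lem:split}
There is a positive integer $Q_\ell$, with $\log Q_\ell=O(\ell^2)$, that has the following property. Let $t\in K\setminus\{0,1728\}$ and let $v$ be finite. Then every point of $X_0(\ell)$ above $t$ lies on an analytic section of $j$ over the disc
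\[
|T-t|_v<|Q_\ell|_v\min\{|t|_v,|t-1728|_v\}.
\]
\end{lem}

\begin{proof}
We use a theorem of Dwork and Robba \cite{DR79}; see also \cite{BB13}. Let $\Psi(T,w)$ be a polynomial of degree $n$ in $w$, which has $n$ distinct roots for every value of $T$ in an open disc of radius $\rho$ in $\C_p$. The theorem says that the power series solutions at the centre converge on the open disc of radius $\rho$ if $p>n$, and of radius $\rho/(np^{1/(p-1)})$ if $p\leq n$.

Take for $\Psi$ the $\ell$-division polynomial of $E_T$. It has $n=(\ell^2-1)/2$ distinct roots whenever $T\neq0,1728$. A root determines a subgroup of order $\ell$, and every such subgroup arises in this way. So the solutions give the required sections. We may take $Q_\ell=\lcm(1,\ldots,n)^3$, because $|Q_\ell|_p^{-1}>np$ for $p\leq n$.
\end{proof}

Put $\rho_v=1$ if $v$ is finite and $\rho_v=3000$ if $v$ is archimedean. For $\tau$ in the standard fundamental domain, \cite[Lemma~1]{BMZ13} gives
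\begin{equation}\label{eq:j}
\big||j(\tau)|-e^{2\pi\im\tau}\big|\leq2079 .
\end{equation}
It follows that an elliptic curve over $\C_v$ with $|j|_v>\rho_v$ is isomorphic to $\C_v^\times/q^{\Z}$ for a unique $q$, where we require $|q|_v<1$ if $v$ is finite \cite{Tate} and $|q|_v<e^{-2\pi}$ otherwise. The image of the $\ell$-th roots of unity is the \emph{canonical subgroup}. It defines an analytic section of $j\colon X_0(\ell)\to\pr$ over $\{|j|_v>\rho_v\}\cup\{\infty\}$, through the unramified cusp. The image of this section is open and closed in the preimage of that set. We call its points \emph{canonical}.

\begin{lem}\label{lem:unit}
Let $u$ be the function $\Delta(\tau)/\Delta(\ell\tau)$ on $X_0(\ell)$, and let $v$ be finite. Then $\log^+|u|_v$ equals $(\ell-1)\log|j|_v$ at canonical points and $0$ elsewhere.
\end{lem}

\begin{proof}
The conjugates of $u$ over $\Q(j)$ have $q$-expansions $\Delta(q)/\Delta(q^\ell)$ and $\ell^{12}\Delta(q)/\Delta(\zeta q^{1/\ell})$, where $\zeta^\ell=1$. Their coefficients are algebraic integers, so $u$ is integral over $\Z[j]$. This settles the case $|j|_v\leq1$. If $|j|_v>1$, evaluate the expansions at the Tate parameter, which satisfies $|q|_v=|j|_v^{-1}$.
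\end{proof}

Finally, we state the isogeny estimate of Gaudron and R\'emond \cite[Th\'eor\`eme~1.4]{GR14}. We have combined it with the bound $h(x)/12+O(1)$ for the Faltings height \cite{Paz19}.

\begin{prop}\label{prop:isog}
Let $x,y\in\alg$ be the $j$-invariants of isogenous elliptic curves, and put $k=[\Q(x,y):\Q]$. The least $N$ with $\Phi_N(x,y)=0$ satisfies
\[
N^{1/2}\leq c\,k\max\{1,h(x),\log k\}
\]
for an absolute constant $c$.
\end{prop}

\section{The divisor of common poles}

From now on $V$ is as in Theorem~\ref{thm:main}. Let $C$ be its smooth projective model and let $F\in L[X,Y]$ be an irreducible polynomial defining it. Put
\[
d_1=\deg X,\qquad \hV=\max\{1,h(V)\}.
\]
Implied constants depend only on $\delta$, except that those in $\ll_L$ may also depend on $[L:\Q]$.

\subsection{The divisor on $C$}

Put $R_v=1$ if $v$ is finite and $R_v=10^4$ if $v$ is archimedean. Let $A$ be the minimum of the polar divisors of $X$ and $Y$. By hypothesis, $e=\deg A$ is at least $1$. Let $\ov A$ be $A$ with the Green functions
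\[
\lambda_v=\min\Big\{\log^+\frac{|X|_v}{R_v},\ \log^+\frac{|Y|_v}{R_v}\Big\},
\]
and put $\ov X=X^*\ov O$ and $\ov Y=Y^*\ov O$. Note that $\ov X{}^2=\ov Y{}^2=0$.

\begin{lem}\label{lem:A}
$\ov A$ is an adelic divisor, and $|\ov A{}^2|+|\ov A\cdot\ov X|\ll\hV$.
\end{lem}

\begin{proof}
Let $\ov Z$ be the maximum of the two polar divisors, with the Green functions $\log^+\max\{|X|_v,|Y|_v\}$. Then $\ov X$, $\ov Y$ and $\ov Z$ are nef, and $\ov X+\ov Y-\ov Z$ is effective. So the product of any two of $\ov X,\ov Y,\ov Z$ lies between $0$ and $(\ov X+\ov Y)^2=2\,\ov X\cdot\ov Y$.

By the induction formula for heights on $\pr\times\pr$, we have $\ov X\cdot\ov Y=\sum_v n_v\log M_v(F)$. Here $M_v(F)$ is the Gauss norm if $v$ is finite and the Mahler measure otherwise. Hence $\ov X\cdot\ov Y\leq h(V)+\log(\delta+1)$.

Define $\ov X{}',\ov Y{}',\ov Z{}'$ by replacing $|X|_v$ and $|Y|_v$ by $|X|_v/R_v$ and $|Y|_v/R_v$. These divisors are still semipositive, and their Green functions have changed by at most $\log R_v$. So their products have changed by $O(1)$. The lemma follows, since $\ov A=\ov X{}'+\ov Y{}'-\ov Z{}'$.
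\end{proof}

\subsection{The divisor on the cover}

For an odd prime $\ell$, let $C_\ell$ be the normalisation of the pullback of $X_0(\ell)\times X_0(\ell)$ along $(X,Y)\colon C\to\pr\times\pr$. It is defined over $L$, and the projection $\pi\colon C_\ell\to C$ has degree $(\ell+1)^2$. The next lemma is the only place where we use that $V$ is non-special.

\begin{lem}\label{lem:irred}
There is a constant $\ell_0=\ell_0(\delta)$ such that $C_\ell$ is geometrically irreducible for all primes $\ell>\ell_0$.
\end{lem}

\begin{proof}
We work over $\C$, on the open subset of $C$ where $X,Y\notin\{0,1728,\infty\}$. Let $\theta_1,\theta_2$ be the monodromy representations in $\mathrm{SL}_2(\F_\ell)$ on the $\ell$-torsion of $E_X$ and $E_Y$. It suffices to show that their joint image in $G\times G$ is everything, where $G=\mathrm{PSL}_2(\F_\ell)$.

Each $\theta_i$ has image of index at most $\delta$ in $G$. For large $\ell$ the group $G$ is simple of order greater than $\delta!$, so both images equal $G$. If the joint image is proper, then by Goursat's lemma it is the graph of an automorphism of $G$. Every such automorphism is induced by $\mathrm{GL}_2(\F_\ell)$. So $\theta_2\cong\chi\otimes\theta_1$ for a character $\chi$ of order at most $2$.

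Bakker and Tsimerman \cite[Theorem~1]{BT16} proved that non-isotrivial elliptic curves over a complex curve are determined up to isogeny by their $\ell$-torsion local system, once $\ell$ is large in terms of the gonality of the base. Our base has gonality at most $\delta$. Hence $E_Y$ is isogenous to the twist of $E_X$ by $\chi$. Then $V$ is a modular curve, a contradiction.
\end{proof}

Let $W_v\subset C_{\ell,v}$ be the open set of points whose two images in $X_0(\ell)$ are both canonical. It maps isomorphically onto $\{|X|_v,|Y|_v>\rho_v\}$. Let $\ov B$ be equal to $\pi^*\ov A$ on $W_v$ and to zero outside. Its underlying divisor is the part of $\pi^*A$ that lies over the unramified cusp in both factors. This divisor does not depend on $v$ and is defined over $L$.

\begin{prop}\label{prop:M}
Let $\ell>\ell_0$. Then
\[
\ov M=\ov B-(\ell+1)^{-2}\pi^*\ov A
\]
is an adelic divisor of degree $0$ on $C_\ell$, defined over $L$. It satisfies $\ov M\cdot\pi^*\ov X=0$ and $|\ov M{}^2|\ll\hV$.
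\end{prop}

\begin{proof}
We first check that $\ov B$ is an adelic divisor. Let $u_1,u_2$ be the two pullbacks of $u$ to $C_\ell$. By Lemma~\ref{lem:unit}, the Green function of $\ov B$ at every finite place is
\[
(\ell-1)^{-1}\min\{\log^+|u_1|_v,\log^+|u_2|_v\}.
\]
These functions come from a model. At an archimedean place we have $R_v>\rho_v$, so near each point the Green function of $\ov B$ agrees with either $\lambda_v\circ\pi$ or $0$. Thus $\ov B+\pi^*\ov Z{}'$ has a continuous metric of non-negative curvature there. Hence $\ov B$ is integrable.

By construction, $\ov B$ is a lift of $\ov A$. Lemma~\ref{lem:lift} and (A1) give $\ov M\cdot\pi^*\ov X=0$ and $\ov M{}^2=(1-(\ell+1)^{-2})\ov A{}^2$. Now apply Lemma~\ref{lem:A}.
\end{proof}

\section{Discs around a point}

For $(x,y)\in V(\alg)$, write $h=\max\{h(x),h(y)\}$. Both theorems are symmetric in the two coordinates, so we assume from now on that $h=h(x)$.

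The non-zero polynomial
\[
X(X-1728)\,F(X,0)\,F(X,1728)\operatorname{Res}_Y(F,\partial_YF)
\]
has degree $O(1)$ and height $O(\hV)$. Its roots therefore have height $O(\hV)$. We assume throughout this section and the next that $h/\hV$ is sufficiently large in terms of $\delta$. Then $x,y\notin\{0,1728\}$ and $\partial_YF(x,y)\neq0$. In particular, there is a unique point $s\in C$ above $(x,y)$.

We apply \S\ref{sec:discs} with $f=X$ on $C$ and with $f=X\circ\pi$ on $C_\ell$.

\begin{lem}\label{lem:radii}
Let $\ell$ be an odd prime. There are radii $r_v$, admissible at $s$ and at every point of $\pi^{-1}(s)$, such that
\[
-\sum_v n_v\log r_v\ll h+\ell^2 .
\]
On $U_v(s)$, the quantities $|X/x-1|_v$ and $|Y/y-1|_v$ are less than $1$ if $v$ is finite and less than $1/2$ if $v$ is archimedean.
\end{lem}

\begin{proof}
Write
\[
F(x+\xi,y+\eta)=\partial_YF(x,y)\big(\eta-P(\xi,\eta)\big).
\]
The monomials $1$ and $\eta$ do not occur in $P$. Let $b_v$ be the largest $v$-adic absolute value among the coefficients of $P$ and the numbers
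\[
1,\quad x^{-1},\quad y^{-1},\quad (x-1728)^{-1},\quad (y-1728)^{-1}.
\]
Put $m_v=b_v$ if $v$ is finite and $m_v=2(\delta+1)^3b_v$ otherwise. The coefficient vector of $F(x+\xi,y+\eta)$ has projective height $O(h+\hV)$, so $\sum_v n_v\log m_v\ll h$.

Choose $a\in\C_v$ with $|a|_v=m_v$, and substitute $\xi=a^{-2}\xi'$ and $\eta=a^{-1}\eta'$. The equation $\eta=P(\xi,\eta)$ becomes $\eta'=P'(\xi',\eta')$, where the coefficients of $P'$ have absolute value at most $b_v/m_v$. If $v$ is finite, the formal solution $\eta'(\xi')$ has integral coefficients and no constant term. If $v$ is archimedean, then $P'(\xi',\cdot)$ is a contraction of the closed unit disc whenever $|\xi'|\leq1$. Its fixed point is holomorphic in $\xi'$ and vanishes at $0$, so the Schwarz lemma applies to it.

In both cases, $Y$ is an analytic function of $X$ on the disc $|X-x|_v<m_v^{-2}$, and
\begin{equation}\label{eq:lip}
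|Y-y|_v\leq m_v|X-x|_v .
\end{equation}
On this disc, $X$ and $Y$ omit the values $0$ and $1728$.

If $v$ is archimedean, the cover $\pi$ therefore splits over the disc, and we take $r_v=m_v^{-2}/2$. If $v$ is finite, we take $r_v=|Q_\ell|_vm_v^{-2}$. Then $\pi$ splits over $U_v(s)$ by \eqref{eq:lip} and Lemma~\ref{lem:split}, applied at $x$ and at $y$. The remaining assertions follow from \eqref{eq:lip} and the bound for $Q_\ell$.
\end{proof}

By this lemma, on the closure of $U_v(s)$ we have
\begin{equation}\label{eq:osc}
\lambda_v=\lambda_v(s)\quad(v\nmid\infty),\qquad |\lambda_v-\lambda_v(s)|\leq\log2\quad(v\mid\infty).
\end{equation}
Put
\[
\mu=\sum_v n_v\lambda_v(s).
\]

\begin{lem}\label{lem:mu}
We have $\mu\geq h/(2\delta)$.
\end{lem}

\begin{proof}
Define $\ov s$ using Lemma~\ref{lem:radii} with $\ell=3$. The divisors
\[
\ov A_0=\ov A-\frac{e}{d_1}\ov X,\qquad \ov s_0=\ov s-\frac1{d_1}\ov X
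\]
on $C$ have degree $0$. Lemmas~\ref{lem:disc} and \ref{lem:A}, together with \eqref{eq:osc}, give
\[
|\ov A_0^{\,2}|\ll\hV,\qquad|\ov s_0^{\,2}|\ll h,\qquad \ov A_0\cdot\ov s_0=\mu-\frac e{d_1}h+O(\hV).
\]
By (A3), $\mu=eh/d_1+O(\sqrt{\hV h})$. This suffices, since $e\geq1$ and $h/\hV$ is large.
\end{proof}

\section{The distribution of the height}

We keep the assumptions of the previous section and suppose in addition that $\Phi_N(x,y)=0$. Fix an isogeny $\varphi\colon E_x\to E_y$ of degree $N$. Put
\[
d=[L(x,y):L],\qquad k=[\Q(x,y):\Q],
\]
so that $d\leq k\leq[L:\Q]d$.

\subsection{The integers $c_v$}

We define an integer $c_v\geq0$ for each place with $\lambda_v(s)>0$. Sums involving $c_v$ will run over these places only.

If $v$ is finite, put $c_v=0$. If $v$ is archimedean, write
\[
E_x(\C_v)=\C/(\Z+\Z\tau_1),\qquad E_y(\C_v)=\C/(\Z+\Z\tau_2),
\]
with $\im\tau_1,\im\tau_2>1$. Then $\varphi$ is multiplication by $a+c\tau_2$ for some $a,c\in\Z$, and we put $c_v=|c|$.

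\begin{lem}\label{lem:cv}
The integers $c_v$ have the following properties.
\begin{enumerate}
\item For an odd prime $\ell\nmid N$, the isogeny $\varphi$ maps the canonical subgroup of order $\ell$ of $E_x$ onto that of $E_y$ if and only if $\ell\mid c_v$.
\item If $c_v\neq0$, then $c_v\leq\sqrt N$ and $\lambda_v(s)\leq2\pi\sqrt N/c_v$.
\item The $c_v$ take at most $12k$ non-zero values.
\end{enumerate}
\end{lem}

\begin{proof}
An isogeny of Tate curves is induced by an endomorphism of the multiplicative group \cite{Tate}. This proves (1) for finite $v$. For archimedean $v$, the canonical subgroups are generated by $1/\ell$, and $\varphi(1/\ell)=(a+c\tau_2)/\ell$.

Comparing covolumes gives
\[
N=|a+c\tau_2|^2\,\frac{\im\tau_1}{\im\tau_2}\geq c_v^2\,\im\tau_1\im\tau_2 .
\]
By \eqref{eq:j}, we also have $\lambda_v(s)\leq2\pi\min\{\im\tau_1,\im\tau_2\}$. This proves (2).

The absolute Galois group of $\Q(x,y)$ acts on $\operatorname{Hom}(E_x,E_y)$ through a finite subgroup of $\mathrm{GL}_1(\Z)$ or $\mathrm{GL}_2(\Z)$. So $\varphi$ is defined over a field of degree at most $12k$. The integer $c_v$ depends only on the restriction of $v$ to that field, which proves (3).
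\end{proof}

\subsection{The main estimate}

For a prime $\ell$, put
\[
\mu_\ell=\sum_{v\,:\,\ell\mid c_v}n_v\lambda_v(s).
\]
The places with $c_v=0$ are included in this sum.

\begin{prop}\label{prop:sieve}
For every prime $\ell>\ell_0$ with $\ell\nmid N$,
\[
\Big|\mu_\ell-\frac{\mu}{\ell+1}\Big|^2\ll\hV\,(h+\ell^2)\Big(1+\frac\ell d\Big).
\]
\end{prop}

\begin{proof}
Each of the $\ell+1$ subgroups $H\subset E_x$ of order $\ell$ gives a point
\[
z_H=(s,H,\varphi(H))\in C_\ell .
\]
Take $K$ to be Galois over $L$, and choose $\sigma_1,\ldots,\sigma_d\in\operatorname{Gal}(K/L)$ such that the points $\sigma_is$ are distinct. The $t=d(\ell+1)$ points $\sigma_iz_H$ are then distinct. Give each of them the radii that Lemma~\ref{lem:radii} provides for $\sigma_is$, and put
\[
\ov S=\sum_{i,H}\ov{\sigma_iz_H},\qquad
\ov S_0=\ov S-\frac{t}{d_1(\ell+1)^2}\,\pi^*\ov X .
\]
The divisor $\ov S_0$ has degree $0$. We will apply (A3) to $\ov S_0$ and $\ov M$.

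By Lemma~\ref{lem:disc}(4), the cross terms in $\ov S{}^2$ are non-negative. Parts (2) and (3) of the same lemma therefore give
\begin{equation}\label{eq:S}
-\ov S_0^{\,2}=-\ov S{}^2+\frac{2t}{d_1(\ell+1)^2}\,\ov S\cdot\pi^*\ov X\ll d\ell\,(h+\ell^2)+d^2h .
\end{equation}

Next we compute $\ov M\cdot\ov S$. Write $g_v$ for the Green functions of $\ov M$. Suppose that $\lambda_v(s)>0$. By Lemma~\ref{lem:cv}(1), exactly one of the points $z_H$ lies in $W_v$ if $\ell\mid c_v$, and none does otherwise. Hence
\begin{equation}\label{eq:exact}
\sum_H\sum_v n_vg_v(z_H)=\mu_\ell-\frac{\mu}{\ell+1}.
\end{equation}

We claim that the left side of \eqref{eq:exact} differs from $\sum_H\ov M\cdot\ov{z_H}$ by at most $2\log2$. By Lemma~\ref{lem:disc}(1), we must compare $g_v(z_H)$ with the values of $g_v$ on the boundary of $U_v(z_H)$. There is nothing to do if $\lambda_v$ vanishes on $U_v(s)$.

Otherwise, Lemma~\ref{lem:radii} shows that $|X|_v,|Y|_v>\rho_v$ throughout $U_v(s)$; for archimedean $v$ this uses $R_v>3\rho_v$. Each disc $U_v(z_H)$ is connected, so it lies entirely inside or entirely outside $W_v$. At most one of these discs lies inside. By \eqref{eq:osc}, the total discrepancy at $v$ is zero if $v$ is finite, and at most $(1+(\ell+1)^{-1})\log2$ otherwise. This proves the claim.

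The same argument applies at each $\sigma_is$. The left side of \eqref{eq:exact} is unchanged by $\sigma_i$, because $\ov M$ is defined over $L$. Using Proposition~\ref{prop:M}, we obtain
\[
\ov M\cdot\ov S_0=\ov M\cdot\ov S=d\Big(\mu_\ell-\frac\mu{\ell+1}+O(1)\Big).
\]
By Lemma~\ref{lem:irred}, property (A3) holds on $C_\ell$. Together with \eqref{eq:S} and the bound $|\ov M{}^2|\ll\hV$, it gives
\[
(\ov M\cdot\ov S_0)^2\ll\hV\big(d\ell(h+\ell^2)+d^2h\big).
\]
Dividing by $d^2$ completes the proof.
\end{proof}

\subsection{Summing over primes}

\begin{prop}\label{prop:sum}
There are constants $\epsilon=\epsilon(\delta)>0$ and $c_0=c_0(\delta)$ with the following property. If $\Lambda\geq c_0\log2N$ and
\begin{equation}\label{eq:level}
\hV\Lambda^2(1+\Lambda/d)\leq\epsilon h,
\end{equation}
then
\[
h\ll\frac{\sqrt N\log2N}{\Lambda}\qquad\text{and}\qquad\Lambda\ll k\log2N .
\]
\end{prop}

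\begin{proof}
Let $\mathcal P$ be the set of primes in $(\Lambda,2\Lambda]$ that do not divide $N$. If $c_0$ is large, then $\Lambda>\ell_0$, and the prime number theorem gives
\begin{equation}\label{eq:primes}
\sum_{\ell\in\mathcal P}\log\ell\geq\frac\Lambda2-\log N\geq\frac\Lambda4 .
\end{equation}
For the same reason, there is a prime $\ell'\nmid N$ in $(10\Lambda,20\Lambda]$.

If $\epsilon$ is small enough, then Proposition~\ref{prop:sieve}, Lemma~\ref{lem:mu} and \eqref{eq:level} show that
\[
\Big|\mu_\ell-\frac\mu{\ell+1}\Big|\leq\frac{\mu}{100\Lambda}\qquad\text{for all }\ell\in\mathcal P\cup\{\ell'\}.
\]
The places with $c_v=0$ contribute at most $\mu_{\ell'}$ to $\mu_\ell$. So, for every $\ell\in\mathcal P$,
\begin{equation}\label{eq:lower}
\sum_{v\,:\,c_v\neq0,\ \ell\mid c_v}n_v\lambda_v(s)\ \geq\ \mu_\ell-\mu_{\ell'}\ \geq\ \Big(\frac13-\frac1{10}-\frac2{100}\Big)\frac\mu\Lambda\ \geq\ \frac{\mu}{5\Lambda}.
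\end{equation}

Multiply \eqref{eq:lower} by $\log\ell$ and sum over $\mathcal P$. Every place that occurs is archimedean and has $c_v>\Lambda$, and the archimedean weights $n_v$ sum to $1$. By \eqref{eq:primes} and Lemma~\ref{lem:cv}(2),
\[
\frac\mu{20}\leq\sum_{v\,:\,c_v>\Lambda}n_v\lambda_v(s)\log c_v\leq\frac{\pi\sqrt N\log N}{\Lambda}.
\]
With Lemma~\ref{lem:mu}, this proves the first bound.

By \eqref{eq:lower}, every prime in $\mathcal P$ divides some non-zero $c_v$. Parts (2) and (3) of Lemma~\ref{lem:cv} then give $\sum_{\ell\in\mathcal P}\log\ell\leq6k\log N$. With \eqref{eq:primes}, this proves the second bound.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:degree}}

Let $(x,y)\in V(\alg)$ lie on a modular curve. The bounds in Theorem~\ref{thm:main} increase with $N$, so in both theorems we may take $N$ least such that $\Phi_N(x,y)=0$. We retain the notation $h,d,k$ and put
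\[
\Lambda=\min\Big\{\Big(\frac{\epsilon h}{2\hV}\Big)^{1/2},\Big(\frac{\epsilon dh}{2\hV}\Big)^{1/3}\Big\}.
\]
Then \eqref{eq:level} holds. If $h/\hV$ is bounded in terms of $\delta$, or if $\Lambda<c_0\log2N$, then
\begin{equation}\label{eq:small}
h\ll\hV(\log2N)^3 .
\end{equation}
In all other cases Proposition~\ref{prop:sum} applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound \eqref{eq:small} implies both \eqref{eq:main} and \eqref{eq:nofield}. We may therefore assume that $h\geq\hV\log2N$ and
\begin{equation}\label{eq:key}
h\Lambda\ll\sqrt N\log2N .
\end{equation}
Since $d\geq1$, we have $\Lambda\gg(h/\hV)^{1/3}$. Hence
\[
h\ll\hV^{1/4}N^{3/8}(\log2N)^{3/4},
\]
which gives \eqref{eq:nofield}.

For \eqref{eq:main}, we first observe that $\sqrt N\ll_L dh$. This is clear if $k\geq\sqrt N$. Otherwise $\log k\leq h$, and it follows from Proposition~\ref{prop:isog}. Consequently
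\[
\Lambda\gg_L\min\big\{(h/\hV)^{1/2},\ N^{1/6}\hV^{-1/3}\big\}.
\]
Whichever term is smaller, \eqref{eq:key} yields $h\ll_L(\hV N)^{1/3}\log2N$. This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Either \eqref{eq:small} holds, or $\Lambda\ll k\log2N$ by Proposition~\ref{prop:sum}. In the second case, the definition of $\Lambda$ and the inequality $k\leq[L:\Q]d$ give
\[
h\ll_L\hV k^2(\log2N)^3 .
\]
This also holds in the first case, so the height bound is proved.

The second bound is trivial if $k\geq N$. If $k<N$, then Proposition~\ref{prop:isog} and the height bound give $N^{1/2}\ll_L\hV k^3(\log2N)^3$. It remains to take cube roots.
\end{proof}

\begin{remark}\label{rmk:limit}
The argument needs a divisor on $C_\ell$ that is defined over $L$ and detects whether $\varphi$ matches two distinguished subgroups. Consider instead a branch of $V$ through $(\infty,y_0)$, where $y_0$ is not a singular modulus. For large $\ell$, Serre's open image theorem shows that the Galois group permutes the subgroups of order $\ell$ of $E_{y_0}$ transitively. A rational divisor above this branch therefore cannot distinguish between them, and there is no analogue of $\ov B$.
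\end{remark}

\end{document}
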